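\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\IW}{I_{\mathrm{W}}}
\newcommand{\Itwo}{I_{\mathrm{II}}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\cform}{char}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dimtot}{dimtot}
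\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Characteristic cycle of a rank one sheaf on a surface\\ and a divisibility argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yatagawa's theorem that the characteristic cycle of a rank one sheaf on a smooth surface in positive characteristic is the canonical lifting of Kato's logarithmic characteristic cycle. The two cycles can differ only by an integer at each closed point. We show that this integer has arbitrarily large divisors, by placing the point on a ruled surface where all other points that can contribute are Galois conjugate.
\end{abstract}

\section*{Introduction}

The characteristic cycle of a constructible \'etale sheaf on a smooth variety is a cycle on the cotangent bundle, constructed by Saito \cite{sa} on Beilinson's singular support \cite{be}. Its multiplicities are defined through vanishing cycles, and one would like to read them off from the ramification of the sheaf.

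Let $X$ be a smooth scheme purely of dimension $2$ over a perfect field $k$ of characteristic $p>0$, and let $j\colon U\to X$ be the complement of a divisor $D$ with simple normal crossings. Let $\mf$ be a smooth sheaf of rank one on $U$, with coefficients in a finite field $\Lambda$ of characteristic $\neq p$, and let $\chi$ be its character. Kato \cite{ka2} attached to $\chi$ a cycle on the logarithmic cotangent bundle. Yatagawa lifted it to an explicit cycle $\Char^{K}(X,U,\chi)$ on $T^{*}X$ (Definition \ref{deflift}) and proved the following \cite[Theorem 6.1]{ya}.

\begin{thm}[Theorem \ref{main}]
With no assumption on the ramification of $\mf$, we have
\[
CC(j_{!}\mf)=\Char^{K}(X,U,\chi).
\]
\end{thm}

\noindent
The extension to codimension two in \cite{ya3} is obtained by reduction to this theorem. The proof in \cite{ya}, the only one we know of, bounds the singular support of a clean sheaf in any dimension by means of dilatations, deduces a homotopy invariance of the characteristic cycle, and then analyzes six families of sheaves on $\bP^{2}$. The proof given here needs none of these three steps and uses no result of \cite{ya}.

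The argument runs as follows. The difference of the two cycles is $\sum_{x}\delta_{x}[T_{x}^{*}X]$ with $\delta_{x}\in\mathbf{Z}$. The index formulas give $\sum_{x}\delta_{x}=0$ on a projective surface, which reduces the theorem to clean points on components that are tame or of type I. At such a point the sheaf is a one-parameter family of sheaves on $\bP^{1}$, described by an arc in an affine space. By Krasner's lemma, $\delta_{x}$ depends only on a finite jet of the arc. We truncate the arc and add a monomial of high degree with a transcendental coefficient. The result is a sheaf on a ruled surface on which the points other than $x$ that can contribute form one Galois orbit, of cardinality $q$ as large as we please. Thus $q$ divides $\delta_{x}$, and $\delta_{x}=0$. We never have to compute the contribution of the orbit.

The reduction to clean points is Yatagawa's. Lemma \ref{types} and Section \ref{sindex} reprove the elementary facts from \cite{ya} that it requires, with a count of degrees in place of her computation in Chow groups. Combining finite determinacy with a global formula goes back to Deligne's proof of the Milnor formula \cite{de}; for finite determinacy of the ramification of restrictions to curves, see Zhukov \cite{zh} and Saito \cite[Section 2.1]{sas}. Counting conjugate points on a generic member of a family is a classical device, but we know of no earlier use of it for this problem.

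Sections \ref{scc} and \ref{sram} state the known results that we use and define the canonical lifting. Section \ref{sindex} compares the two index formulas. Finite determinacy is proved in Section \ref{sdet}, and the theorem in Section \ref{smain}.

\tableofcontents

\section{Characteristic cycle}
\label{scc}

We keep the notation of the introduction. Let $\{D_{i}\}_{i\in I}$ be the irreducible components of $D$. The letters $x$ and $w$ denote closed points of $D$. We put $I_{x}=\{i\mid x\in D_{i}\}$ and $r_{x}=\sharp I_{x}$, and call $x$ a \emph{crossing point} if $r_{x}=2$. Both cycles in the theorem commute with base change to an algebraic closure, so \emph{we assume from now on that $k$ is algebraically closed}.

The characteristic cycle $CC(j_{!}\mf)$ has integer coefficients and commutes with \'etale pull-back \cite[Theorem 5.18, Lemma 5.11]{sa}. Since $j_{!}\mf[2]$ is perverse, its support is the singular support $SS(j_{!}\mf)$ \cite[Proposition 5.14]{sa}. It depends only on the $p$-part of $\chi$ \cite[Theorem 0.1]{sy}. We write $\dimtot$ for dimension plus Swan conductor. For complexes, $\dim$ and $\dimtot$ are alternating sums.

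\begin{thm}[{\cite[Theorems 5.9 and 7.13]{sa}}]
\label{saito}
\leavevmode
\begin{enumerate}
\item Let $f\colon X\to Y$ be a morphism to a smooth curve and $df$ the pull-back of a basis of $\Omega_{Y}^{1}$. The complex of vanishing cycles $\phi(j_{!}\mf,f)$ is zero where $df$ does not meet $SS(j_{!}\mf)$. If $df$ meets $SS(j_{!}\mf)$ at most above $x$, then
\[
-\dimtot\phi_{x}(j_{!}\mf,f)=(CC(j_{!}\mf),df)_{T^{*}X,x}.
\]
\item If $X$ is projective, then the Euler characteristic $\chi_{c}(U,\mf)$ is the intersection number of $CC(j_{!}\mf)$ with the zero section.
\end{enumerate}
\end{thm}

We also use the following case of the theorem of Deligne and Laumon.

\begin{thm}[{\cite[Th\'eor\`eme 2.1.1, Corollaire 2.1.2]{la}}]
\label{dl}
Let $S$ be a smooth variety over $k$, let $\pi\colon V\to S$ be the complement of finitely many disjoint sections of $\bP^{1}_{S}$, and let $\mg$ be a smooth sheaf of $\Lambda$-modules on $V$. If the Swan conductor of $\mg$ on the geometric fibers is constant along each section, then the cohomology sheaves of $R\pi_{!}\mg$ are smooth.
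\end{thm}

\section{Ramification theory}
\label{sram}

\subsection{Conductors and residues}

The facts recalled before (\ref{omega}) are from \cite{ka1}, \cite{ka2}, \cite{ma} and \cite[Section 1]{ya1}. We fix an injection $\Lambda^{\times}\to\mathbf{Q}/\mathbf{Z}$ and describe characters of $p$-power order by Witt vectors $a=(a_{s-1},\dots,a_{0})$, through the equation $(F-1)(t)=a$. We put
\[
\omega(a)=-\sum_{\nu=0}^{s-1}a_{\nu}^{p^{\nu}-1}da_{\nu}.
\]

Let $K$ be a complete discrete valuation field of characteristic $p$. The group $W_{s}(K)$ has the two filtrations
\[
\fil_{n}=\{a\mid p^{\nu}\ord_{K}a_{\nu}\ge-n\text{ for all }\nu\},\qquad
\fil'_{m}=\fil_{m-1}+V^{s-s'}\fil_{m}W_{s'}(K),
\]
where $s'=\min\{s,\ord_{p}m\}$. They satisfy $\fil_{m-1}\subset\fil'_{m}\subset\fil_{m}$. The \emph{Swan conductor} (resp.\ \emph{total dimension}) of a character of $K$ is the least $n\ge0$ (resp.\ $m\ge1$) such that its $p$-part is defined by a Witt vector, of any length, in $\fil_{n}$ (resp.\ $\fil'_{m}$). For $n\ge1$, the character defined by $a\in\fil_{n}$ has Swan conductor $n$ if and only if $\omega(a)$, as a logarithmic form, has a pole of order exactly $n$. If the residue field is perfect, this is the classical Swan conductor.

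Let $n_{i}$ and $m_{i}$ be the Swan conductor and the total dimension of $\chi$ at the generic point of $D_{i}$. We call $D_{i}$ \emph{tame} if $n_{i}=0$, in which case $m_{i}=1$, and \emph{wild} otherwise. A wild component is of \emph{type} I if $m_{i}=n_{i}+1$ and of \emph{type} II if $m_{i}=n_{i}$; the latter forces $p\mid n_{i}$. Let $\IW\supset\Itwo$ index the wild components and those of type II. We put
\[
R=\sum n_{i}D_{i},\qquad R'=\sum m_{i}D_{i},\qquad Z=\bigcup_{i\in\IW}D_{i}.
\]
For local equations $z_{i}$ of the $D_{i}$, we write $z^{R}=\prod z_{i}^{n_{i}}$ and $z^{R'}=\prod z_{i}^{m_{i}}$.

The \emph{refined Swan conductor} $\rsw(\chi)$ is a section of $\Omega_{X}^{1}(\log D)(R)|_{Z}$. The \emph{characteristic form} $\cform(\chi)$ is a section of the pull-back of $\Omega_{X}^{1}(R')$ to the Frobenius covering $Z^{1/p}$. At the generic point of a wild component $D_{i}$ both are non-zero. There they are the classes of $\omega(a)$, for any $a$ defining the $p$-part of $\chi$ and lying in $\fil_{n_{i}}$ and $\fil'_{m_{i}}$ respectively, except that $\cform(\chi)$ has the extra term $\sqrt{z_{i}^{2}a_{0}}\,dz_{i}/z_{i}^{2}$ when $p=m_{i}=2$. We say that $\chi$ is \emph{clean} at $x$ if $x\notin Z$ or if $\rsw(\chi)$ does not vanish at $x$.

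Suppose that the $p$-part of $\chi$ is killed by $p^{s}$. By \cite[Proposition 1.31]{ya1}, it is defined locally on $X$ by a Witt vector $a$ of length $s$ with
\begin{equation}
\label{witt}
a_{\nu}=P_{\nu}/h_{\nu},\qquad P_{\nu}\in\mo_{X},\qquad h_{\nu}=\prod_{i}z_{i}^{\lfloor n_{i}/p^{\nu}\rfloor}.
\end{equation}
The Witt vectors of this shape form a group. Differentiating gives
\begin{equation}
\label{omega}
z^{R}\omega(a)=\sum_{\nu}\bigl(z^{R}/h_{\nu}^{p^{\nu}}\bigr)\,P_{\nu}^{p^{\nu}-1}\,(P_{\nu}\dlog h_{\nu}-dP_{\nu}).
\end{equation}
Let $\alpha_{i}$ be the residue of this form along $D_{i}$. The $\nu$-th term contributes nothing if $p^{\nu}\nmid n_{i}$, since its first factor vanishes on $D_{i}$. It contributes nothing if $p^{\nu+1}\mid n_{i}$, since $\dlog h_{\nu}$ then has residue $0$. Hence $\alpha_{i}=0$ if $n_{i}=0$. If $n_{i}=p^{\nu_{i}}n_{i}'$ with $p\nmid n_{i}'$, then
\begin{equation}
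\label{res}
\alpha_{i}=n_{i}'\,\bigl(z^{R}/h_{\nu_{i}}^{p^{\nu_{i}}}\bigr)\,P_{\nu_{i}}^{p^{\nu_{i}}}\big|_{D_{i}},
\end{equation}
where $P_{\nu}=0$ for $\nu\ge s$. The factor in parentheses is a monomial not involving $z_{i}$.

\begin{lem}
\label{types}
\leavevmode
\begin{enumerate}
\item If $D_{i}$ is of type $\mathrm{I}$, then $\cform(\chi)=\alpha_{i}\prod_{l\ne i}z_{l}^{m_{l}-n_{l}}\cdot dz_{i}/z^{R'}$ on $D_{i}^{1/p}$. In particular $\alpha_{i}\ne0$.
\item If $D_{i}$ is of type $\mathrm{II}$, then, on $D_{i}^{1/p}$ and away from the crossing points, $\rsw(\chi)$ is the image of $\cform(\chi)$ under $\Omega_{X}^{1}\to\Omega_{X}^{1}(\log D)$. In particular $\alpha_{i}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to work at the generic point of $D_{i}$. One of $\fil_{n_{i}}$ and $\fil'_{m_{i}}$ contains the other, so both forms can be computed from the same $a$. In (i), only the residue term of $\omega(a)$ survives modulo $z_{i}^{-n_{i}}\Omega_{X}^{1}$, and the extra term is zero because $m_{i}=2$ implies that $a_{0}$ has at most a simple pole. In (ii), the map $\Omega_{X}^{1}|_{D_{i}}\to\Omega_{X}^{1}(\log D)|_{D_{i}}$ kills $dz_{i}$, hence the extra term, and its image has residue $0$.
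\end{proof}

\subsection{Logarithmic characteristic cycle and canonical lifting}

If $D_{i}$ is tame, we put $C_{i}=[T_{D_{i}}^{*}X]$. If $D_{i}$ is wild, we take the line subbundle of $T^{*}X\times_{X}D_{i}^{1/p}$ generically spanned by $\cform(\chi)$, and let $C_{i}$ be $m_{i}/p$ times its push-forward to $T^{*}X$. For type I, Lemma \ref{types} gives $C_{i}=m_{i}[T_{D_{i}}^{*}X]$. Saito's computation in the non-degenerate case \cite[Theorem 7.14]{sa}, expressed through \cite[Corollary 2.13, Theorem 3.1]{ya1}, says that
\begin{equation}
\label{cc}
CC(j_{!}\mf)=[T_{X}^{*}X]+\sum_{i\in I}C_{i}+\sum_{x}u_{x}[T_{x}^{*}X]
\end{equation}
for some integers $u_{x}$, and that
\begin{equation}
\label{known}
u_{x}=\begin{cases}
r_{x}-1&\text{if }x\notin Z,\\
0&\text{if $I_{x}\subset\IW$ and $\cform(\chi)$ does not vanish at $x$.}
\end{cases}
\end{equation}

For $i\in\IW$, let $L_{i}$ be the line subbundle of $T^{*}X(\log D)\times_{X}D_{i}$ generically spanned by $\rsw(\chi)$. Kato's cycle has the form
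\[
\Char^{\log}(X,U,\chi)=[T_{X}^{*}X(\log D)]+\sum_{i\in\IW}n_{i}[L_{i}]+\sum_{x}s_{x}[T_{x}^{*}X(\log D)].
\]
If $\chi$ is everywhere clean, all $s_{x}$ are $0$. In general, $\chi$ becomes clean after a sequence $X'\to X$ of blow-ups at closed points above $D$ \cite[Theorem 4.1]{ka2}. One takes the cycle of $X'$, pulls it back to $T^{*}X(\log D)\times_{X}X'$ by the Gysin map, and pushes it forward. The integers $s_{x}$ so obtained do not depend on $X'$ \cite[Remarks 5.7 and 5.8]{ka2}. In particular, $s_{x}$ is local on $X$ and vanishes at clean points.

For projective $X$ we have
\begin{equation}
\label{logindex}
\chi_{c}(U,\mf)=(\Char^{\log}(X,U,\chi),T_{X}^{*}X(\log D))_{T^{*}X(\log D)}.
\end{equation}
The clean case is \cite[Corollary 3.8]{saj}; see also \cite{ka2}. The general case follows, since $X'\to X$ does not change $U$ and the two operations above preserve the intersection number with the zero section.

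For $i\in\IW\cap I_{x}$, let $o_{i,x}$ be the order of vanishing of $\rsw(\chi)|_{D_{i}}$ at $x$, and let $o'_{i,x}$ be $1/p$ times that of $\cform(\chi)|_{D_{i}^{1/p}}$. Thus both orders are measured by a uniformizer of $D_{i}$. In \cite{ya}, the symbols for $C_{i}$, $o_{i,x}$ and $o'_{i,x}$ are $r_{i}'[L'_{i,\chi}]$, $\ord(\chi;x,D_{i})$ and $\ord'(\chi;x,D_{i})$.

\begin{defn}[{\cite[Section 4]{ya}}]
\label{deflift}
The \emph{canonical lifting} is the cycle
\[
\Char^{K}(X,U,\chi)=[T_{X}^{*}X]+\sum_{i\in I}C_{i}+\sum_{x}t_{x}[T_{x}^{*}X],
\]
where
\begin{equation}
\label{tx}
t_{x}=r_{x}-1+s_{x}+\sum_{i\in\IW\cap I_{x}}n_{i}(o'_{i,x}-o_{i,x})+\sum_{i\in\Itwo\cap I_{x}}(o_{i,x}+1-r_{x}).
\end{equation}
\end{defn}

\section{Comparison of index formulas}
\label{sindex}

We put
\[
\delta_{x}=u_{x}-t_{x}.
\]
This is an integer, because $o'_{i,x}\in\mathbf{Z}$ for type I and $p\mid n_{i}$ for type II. It is local on $X$ and depends only on the $p$-part of $\chi$. By transport of structure, if $(X,D,\mf)$ is defined over a subfield $k_{0}$ of $k$, then
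\begin{equation}
\label{conj}
\delta_{\sigma x}=\delta_{x}\qquad\text{for every }\sigma\in\mathrm{Aut}(k/k_{0}).
\end{equation}

\begin{prop}
\label{sum}
If $X$ is projective, then $\sum_{x}\delta_{x}=0$.
\end{prop}

\begin{proof}
Let $\gamma$ and $\gamma_{i}$ be the numbers of crossing points on $D$ and on $D_{i}$. We put $o_{i}=\sum_{x}o_{i,x}$, $o'_{i}=\sum_{x}o'_{i,x}$ and $\kappa_{i}=\deg\Omega_{D_{i}}^{1}=(K_{X}+D_{i})\cdot D_{i}$.

In a bundle of rank $2$ on $X$, a line subbundle over a curve meets the zero section with intersection number equal to the degree of the quotient line bundle. For $C_{i}$ this number is $\kappa_{i}$ if $D_{i}$ is tame, and $m_{i}((K_{X}+R')\cdot D_{i}-o'_{i})$ if $D_{i}$ is wild. For type I, the last factor equals $\kappa_{i}$ and $m_{i}=n_{i}+1$. Hence Theorem \ref{saito} (ii) and (\ref{logindex}) read
\begin{align*}
\chi_{c}(U,\mf)&=c_{2}(\Omega_{X}^{1})+\sum_{i\notin\Itwo}\kappa_{i}+\sum_{i\in\IW}n_{i}\bigl((K_{X}+R')\cdot D_{i}-o'_{i}\bigr)+\sum_{x}u_{x},\\
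\chi_{c}(U,\mf)&=c_{2}(\Omega_{X}^{1}(\log D))+\sum_{i\in\IW}n_{i}\bigl((K_{X}+D+R)\cdot D_{i}-o_{i}\bigr)+\sum_{x}s_{x}.
\end{align*}
The residue sequence gives $c_{2}(\Omega_{X}^{1}(\log D))=c_{2}(\Omega_{X}^{1})+\sum_{i\in I}\kappa_{i}+\gamma$. Since $D+R-R'=\sum_{i\in\Itwo}D_{i}$, subtraction yields
\[
\sum_{x}u_{x}=\gamma+\sum_{x}s_{x}+\sum_{i\in\IW}n_{i}(o'_{i}-o_{i})+\sum_{i\in\Itwo}(\kappa_{i}+R\cdot D_{i}).
\]
For $i\in\Itwo$ we have $\alpha_{i}=0$. So $\rsw(\chi)|_{D_{i}}$ is a non-zero section of the twist by $R$ of the sheaf of $1$-forms on $D_{i}$ with logarithmic poles at the crossing points. Taking degrees, we get $\kappa_{i}+R\cdot D_{i}=o_{i}-\gamma_{i}$. The right hand side is therefore $\sum_{x}t_{x}$.
\end{proof}

\begin{lem}
\label{easy}
We have $\delta_{x}=0$ in each of the following cases:
\begin{enumerate}
\item $x\notin Z$.
\item $I_{x}=\{i\}$ and $\alpha_{i}(x)\ne0$.
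\item $\chi$ is clean at $x$ and a component of type $\mathrm{II}$ passes through $x$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), we have $u_{x}=t_{x}=r_{x}-1$. In (ii), and in (iii) with $r_{x}=1$, neither $\rsw(\chi)$ nor $\cform(\chi)$ vanishes at $x$, by Lemma \ref{types}. Hence $u_{x}=t_{x}=0$ by (\ref{known}) and (\ref{tx}).

There remains (iii) with $I_{x}=\{1,2\}$ and $1\in\Itwo$. The value of $z^{R}\rsw(\chi)$ at $x$ is $\alpha_{1}(x)\dlog z_{1}+\alpha_{2}(x)\dlog z_{2}$ and $\alpha_{1}=0$, so $\alpha_{2}(x)\ne0$. Thus $D_{2}$ is wild of type I, and $\cform(\chi)$ does not vanish at $x$ by Lemma \ref{types} (i). Hence $u_{x}=0$ and $t_{x}=1+(1-2)=0$.
\end{proof}

\section{Finite determinacy of characteristic cycle}
\label{sdet}

We parametrize the remaining clean germs by arcs. Fix $r\in\{1,2\}$, an integer $s\ge1$ with $p^{s}\mid\sharp\Lambda^{\times}$, and integers $n_{1},\dots,n_{r}\ge0$, not all zero, such that $\nu_{i}=\ord_{p}n_{i}<s$ whenever $n_{i}>0$. Let $z$ be the coordinate of $\bP^{1}$. We put $z_{1}=z$ and, if $r=2$, $z_{2}=z-g$ with a parameter $g$. Then $h_{\nu}$ in (\ref{witt}) is a monic polynomial in $z$; let $d_{\nu}$ be its degree.

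Let $M$ be the affine space whose coordinates are the coefficients of polynomials $P_{\nu}(z)$ of degree $<d_{\nu}$ for $0\le\nu<s$, together with $g$ if $r=2$. The Witt vector $(P_{\nu}/h_{\nu})_{\nu}$ is regular at $z=\infty$. It defines a smooth sheaf $\mg$ of rank one on the complement of the divisor $z_{1}\cdots z_{r}=0$ in $\bP^{1}_{M}$. Let $\pi$ be the projection of this complement to $M$ and put
\[
\mk=R\pi_{!}\mg.
\]
For $n_{i}>0$, let $\ell_{i}$ be the function on $M$ obtained by evaluating $P_{\nu_{i}}$ at $z_{i}=0$. Let $M^{\circ}\subset M$ be the open subset where these functions, and also $g$ if $r=2$, are invertible. On a geometric fiber above $M^{\circ}$, the Swan conductor of $\mg$ at $z_{i}=0$ is $n_{i}$: for $n_{i}>0$ the residue (\ref{res}), computed on the fiber, is non-zero. By Theorem \ref{dl}, \emph{the cohomology sheaves of $\mk$ are smooth on $M^{\circ}$}.

Let $A$ be the henselization of $k[y]$ at $(y)$. We consider arcs $c\in M(A)$ such that $\ell_{i}(c)\ne0$ for $n_{i}>0$ and, if $r=2$, such that $g(c)$ is a uniformizer. Such an arc is defined on an \'etale neighborhood $Y$ of $0\in\bA^{1}$. After shrinking $Y$, the pull-back of $\mg$ is a sheaf $\mf_{c}$ on the complement of a divisor with simple normal crossings in the surface $\bP^{1}_{Y}$. By (\ref{res}) and Lemma \ref{types}, its Swan conductors are the $n_{i}$ and its wild components are of type I. We call $c$ \emph{admissible} if moreover $\mf_{c}$ is clean at the origin $y=z=0$. We then write $u(c)$, $t(c)$ and $\delta(c)$ for the invariants at the origin.

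\begin{lem}
\label{normal}
Assume that $\chi$ has order $p^{s}$, that it is clean at $x\in Z$, and that no component of type $\mathrm{II}$ passes through $x$. Then, \'etale locally at $x$, the sheaf $j_{!}\mf$ is isomorphic to $j_{!}\mf_{c}$ at the origin, for an admissible arc $c$ with $r=r_{x}$ and with $g(c)=y$ if $r=2$.
\end{lem}

\begin{proof}
Choose local coordinates $(y,z)$ at $x$ in which the components of $D$ are $z=0$ and, if $r=2$, $z=y$. Let $\mo$ be the henselization of $\mo_{X,x}$ and take $a$ as in (\ref{witt}). If $h_{\nu}\ne1$, the finite local $A$-algebra $A[z]/(h_{\nu})$ is henselian, hence equal to $\mo/(h_{\nu})$. So in all cases there is $b\in\mo$ such that $P_{\nu}-bh_{\nu}$ lies in $A[z]$ and has degree $<d_{\nu}$.

Subtract from $a$ the Witt vector whose only non-zero entry is $b$, in position $\nu$. This replaces $a_{\nu}$ by $a_{\nu}-b$, leaves $a_{s-1},\dots,a_{\nu+1}$ unchanged, and preserves the shape (\ref{witt}). It also preserves the character, since $F-1$ is surjective on $W_{s}(\mo)$. Doing this for $\nu=s-1,\dots,0$ in turn, we obtain the arc $c$. By Lemma \ref{types} (i) and (\ref{res}), we have $\nu_{i}<s$ and $\ell_{i}(c)\ne0$ for $n_{i}>0$.
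\end{proof}

\begin{prop}
\label{det}
Let $c$ be an admissible arc.
\begin{enumerate}
\item $\delta(c)$ is unchanged by extension of the algebraically closed field $k$.
\item There is an integer $N\ge2$ such that every $c'\in M(A)$ with $c'\equiv c\bmod y^{N}$ is admissible and satisfies $\delta(c')=\delta(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{omega}), cleanliness at the origin depends only on $c\bmod y^{2}$. By (\ref{tx}), $t(c)$ is $r-1$ plus the sum of the $n_{i}o'_{i,x}$ at the origin. By Lemma \ref{types} (i) and (\ref{res}), this depends only on the valuations of the $\ell_{i}(c)$. These remarks prove the admissibility of $c'$ for large $N$, and both assertions for $t$.

To treat $u$, consider the projection $f\colon\bP^{1}_{Y}\to Y$. The cycles $C_{i}$ are supported on the conormal bundles of sections of $f$, so $df=dy$ meets neither them nor the zero section. The origin is the only point of the boundary above $y=0$. By (\ref{cc}) and Theorem \ref{saito} (i), the vanishing cycles on this fiber are concentrated at the origin and have total dimension $-u(c)$. Put $E=k((y))$ and let $c_{E}\in M^{\circ}(E)$ be the point defined by $c$. The triangle of vanishing cycles and proper base change give
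\begin{equation}
\label{artin}
u(c)=\dim\mk_{c(0)}-\dimtot c_{E}^{*}\mk.
\end{equation}
The right hand side is unchanged by extension of $k$, which proves (i).

For (ii), it remains to see that $c_{E}'^{*}\mh\simeq c_{E}^{*}\mh$ for each cohomology sheaf $\mh$ of $\mk|_{M^{\circ}}$, when $N$ is large. This is Krasner's lemma. Indeed, $\mh$ and $c_{E}^{*}\mh$ pull back to two locally constant sheaves with finite stalks on $M^{\circ}\times_{k}\Spec E$. The isomorphisms between them are represented by a finite \'etale scheme over $M^{\circ}\times_{k}\Spec E$, and the identity is an $E$-point of it above $c_{E}$. By Hensel's lemma, every point of $M^{\circ}(E)$ close enough to $c_{E}$ also lifts to an $E$-point.
\end{proof}

\section{Equality of characteristic cycle and canonical lifting}
\label{smain}

\subsection{Main theorem and reduction to the clean case}

\begin{thm}
\label{main}
We have $CC(j_{!}\mf)=\Char^{K}(X,U,\chi)$.
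\end{thm}

Taking supports, we obtain the following.

\begin{cor}
The singular support of $j_{!}\mf$ is the support of $\Char^{K}(X,U,\chi)$.
\end{cor}

The theorem asserts that every $\delta_{x}$ is zero. It is enough to prove this at clean points:

\begin{prop}
\label{clean}
If $\chi$ is clean at $x$, then $\delta_{x}=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{clean}]
Let $x$ be any closed point of $D$. Compactify an affine neighborhood of $x$, and resolve the singularities of the surface and of the boundary outside that neighborhood. We may thus assume that $X$ is projective. By \cite[Theorem 4.1]{ka2}, after further blow-ups away from $x$, we may assume that $\chi$ is clean at every $w\ne x$. Proposition \ref{sum} gives $\delta_{x}=-\sum_{w\ne x}\delta_{w}=0$.
\end{proof}

\subsection{Proof in the clean case}

We prove Proposition \ref{clean}, first for $r_{x}=1$ over every algebraically closed field, and then for $r_{x}=2$. We may replace $\chi$ by its $p$-part. At clean points both $u_{x}$ and $t_{x}$ are \'etale local. By Lemmas \ref{easy} and \ref{normal}, it therefore suffices to show that $\delta(c)=0$ for an admissible arc $c$, with $g(c)=y$ if $r=2$.

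Let $\lambda$ be an indeterminate and $k'$ an algebraic closure of $k(\lambda)$. By Proposition \ref{det} (i) we may compute $\delta(c)$ over $k'$. Take $N$ as in Proposition \ref{det} (ii) for $c$ \emph{over $k'$}. Truncating $c$ modulo $y^{N}$, we may assume that its coordinates are polynomials in $k[y]$ of degree $<N$.

For $e>N$, let $S_{e}\to\bP^{1}$ be the projective ruled surface over $k'$ glued from two copies of $\bA^{1}\times\bP^{1}$, with coordinates $(y,z)$ and $(1/y,z/y^{e})$. Give $y$ weight $1$ and $z$ weight $e$. We shall choose an arc $c'$ with coordinates in $k(\lambda)[y]$ such that
\begin{equation}
\label{bound}
c'\equiv c\bmod y^{N},\qquad P_{\nu}(c')\text{ has weight}\le ed_{\nu},\qquad\deg g(c')\le e\ \text{ if }r=2.
\end{equation}
The arc $c$ itself satisfies these conditions. They ensure that the Witt vector $(P_{\nu}/h_{\nu})_{\nu}$ has the same shape in the second chart, with $P_{\nu}/y^{ed_{\nu}}$ and $g/y^{e}$ in place of $P_{\nu}$ and $g$. Thus $\mf_{c'}$ extends to a smooth sheaf, defined over $k(\lambda)$, on the complement in $S_{e}$ of the $r$ sections $D_{i}=(z_{i}=0)$. Its invariant at the origin is $\delta(c')=\delta(c)$.

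In each case we arrange that $\bigcup D_{i}$ has simple normal crossings, and that $\delta_{w}=0$ except possibly at the origin and at $q$ points that are conjugate over $k(\lambda)$. If $w$ is one of these, Proposition \ref{sum} and (\ref{conj}) give
\[
\delta(c)+q\,\delta_{w}=0.
\]
Hence $q$ divides $\delta(c)$. Since $q$ will be arbitrarily large, this proves $\delta(c)=0$.

The $q$ points are given by the roots of a polynomial
\begin{equation}
\label{poly}
b(y)+\lambda y^{q},\qquad b\in k[y],\quad b(0)\ne0,\quad\deg b<q,\quad p\nmid q.
\end{equation}
Such a polynomial is linear in $\lambda$ with coprime coefficients, so it is irreducible over $k(\lambda)$ by Gauss's lemma. Its degree is prime to $p$, so it has $q$ distinct conjugate roots, all non-zero.

\medskip
\emph{The case $r=1$.} Here $d_{\nu_{1}}=n_{1}'$ is prime to $p$. Write $\ell_{1}(c)=y^{\mu}b(y)$ with $b(0)\ne0$. There are arbitrarily large $e$ for which $q=en_{1}'-\mu$ is prime to $p$. Let $c'$ be obtained from $c$ by adding $\lambda y^{en_{1}'}$ to $P_{\nu_{1}}$. Then (\ref{bound}) holds and
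\[
\ell_{1}(c')=y^{\mu}\bigl(b(y)+\lambda y^{q}\bigr).
\]
The corresponding function in the second chart is $\ell_{1}(c')/y^{en_{1}'}$, which takes the value $\lambda\ne0$ at $y=\infty$. By (\ref{res}), the residue $\alpha_{1}$ vanishes at most at the origin and at the roots of (\ref{poly}). At all other points we have $\delta_{w}=0$ by Lemma \ref{easy} (ii), as required.

\medskip
\emph{The case $r=2$.} Take any $e>N$ such that $q=e-1$ is prime to $p$. Let $c'$ be obtained from $c$ by the replacements
\[
g=y+\lambda y^{e},\qquad P_{0}\mapsto P_{0}+y^{N}Q(y),
\]
where $Q\in k[y]$, of degree $\le ed_{0}-N$, is still to be chosen. Then (\ref{bound}) holds. The sections $D_{1}$ and $D_{2}$ meet transversally at the origin and above the roots of $1+\lambda y^{q}$, which is of the form (\ref{poly}). They do not meet above $y=\infty$. It suffices to choose $Q$ so that the sheaf is clean at every non-crossing point $w$, since then $\delta_{w}=0$ by the case $r_{w}=1$ of the proposition over $k'$.

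For this, let $Q$ range over the space of polynomials over $k'$ of degree $\le ed_{0}-N$. Let $w$ be a non-crossing point of a wild component $D_{i}$, and work in a chart containing $w$. Let $v$ be a local coordinate on the base at the image of $w$. The term involving $Q$ adds $f/z_{i}^{n_{i}}$ to $a_{0}$, where $f$ is a fixed unit at $w$ times $Q$ in the first chart, or times $Q/y^{ed_{0}-N}$ in the second. It therefore adds
\[
n_{i}f(w)\dlog z_{i}-f'(w)\,dv
\]
to the value at $w$ of $z_{i}^{n_{i}}\omega(a)$, where $f'=d(f|_{D_{i}})/dv$. Since $ed_{0}-N\ge1$, the linear map $Q\mapsto(f(w),f'(w))$ is surjective.

If $p\nmid n_{i}$, the $Q$ for which the sheaf is not clean at $w$ form an affine subspace of codimension $2$, while $w$ moves on a curve. If $p\mid n_{i}$, the residue $\alpha_{i}$ does not depend on $Q$. Only its finitely many zeros $w$ can fail to be clean, and each of them excludes at most an affine hyperplane. In both cases the excluded $Q$ lie in a proper closed subset. As $k$ is infinite, some $Q$ with coefficients in $k$ avoids these subsets. This completes the proof of Proposition \ref{clean}, and of Theorem \ref{main}. \qed

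\begin{thebibliography}{99}

\bibitem{be} A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. \textbf{22} (2016), 1797--1819.

\bibitem{de} P.~Deligne, \emph{La formule de Milnor}, SGA 7 II, Expos\'e XVI, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{ka1} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

\bibitem{ka2} K.~Kato, \emph{Class field theory, $\mathcal{D}$-modules, and ramification on higher dimensional schemes, Part I}, Amer. J. Math. \textbf{116} (1994), 757--784.

\bibitem{la} G.~Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P.~Deligne)}, Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem{ma} S.~Matsuda, \emph{On the Swan conductor in positive characteristic}, Amer. J. Math. \textbf{119} (1997), 705--739.

\bibitem{saj} T.~Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu \textbf{8} (2009), 769--829.

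\bibitem{sas} T.~Saito, \emph{Characteristic cycle and the Euler number of a constructible sheaf on a surface}, arXiv:1402.5720.

\bibitem{sa} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. \textbf{207} (2017), 597--695.

\bibitem{sy} T.~Saito and Y.~Yatagawa, \emph{Wild ramification determines the characteristic cycle}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 1065--1079.

\bibitem{ya1} Y.~Yatagawa, \emph{Equality of two non-logarithmic ramification filtrations of abelianized Galois group in positive characteristic}, Doc. Math. \textbf{22} (2017), 917--952.

\bibitem{ya} Y.~Yatagawa, \emph{Characteristic cycle of a rank one sheaf and ramification theory}, arXiv:1712.09234.

\bibitem{ya3} Y.~Yatagawa, \emph{Singular support and characteristic cycle of a rank one sheaf in codimension two}, arXiv:2206.02989.

\bibitem{zh} I.~Zhukov, \emph{Ramification of surfaces: sufficient jet order for wild jumps}, arXiv:math/0201071.

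\end{thebibliography}

\end{document}
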